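\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,bbm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\triv}{\mathbbm{1}}
\newcommand{\sbc}{\mathcal{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Sylow permutation character of $S_n$ for the prime $2$]{The constituents of the Sylow permutation character of a symmetric group for the prime $2$}
\author{Claude}
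\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we determine which irreducible characters of the symmetric group $S_n$ contain the trivial character in their restriction to a Sylow $2$-subgroup. The answer is given by a halving procedure on Young diagrams, together with an explicit list of exceptions. This completes the classification obtained by Giannelli and Law for odd primes, and a special case proves a conjecture of Law and Okitani.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with a Sylow $p$-subgroup $P$. The permutation character $\triv_P{\uparrow}^G$ carries a good deal of information about $G$. For example, the degrees of its irreducible constituents decide whether $P$ is normal \cite{MN,GLLV}. It is nevertheless rare that one can say what these constituents are. In this article we find them when $G$ is a symmetric group and $p=2$.

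Let $\chi^\lambda$ be the irreducible character of $S_n$ labelled by the partition $\lambda$ of $n$, and let $P_n$ be a Sylow $p$-subgroup of $S_n$. We consider the Sylow branching coefficient $\sbc^\lambda:=\ip{\chi^\lambda{\downarrow}_{P_n},\triv_{P_n}}$ and the set
\[ \Omega(n):=\{\lambda\vdash n\mid \sbc^\lambda>0\}. \]
For odd $p$, Giannelli and Law \cite{GL1} determined $\Omega(n)$, answering a question of Zalesski. Apart from a few small cases with $p=3$, it contains every partition of $n$, except for $(n-1,1)$ and $(2,1^{n-2})$ when $n$ is a power of $p$. Their work has since been extended to other characters of $P_n$ \cite{GL2,L,GL3}.

For $p=2$ the problem has remained open; see the introductions of \cite{GuL} and \cite{V}. The hooks in $\Omega(n)$ are known from work of Giannelli \cite{G}, and the almost hooks from \cite{LO,GuL,V}. Law and Okitani \cite{LO} showed that $\Omega(n)$ contains almost all partitions of $n$. They also found several families of partitions outside it, including all those with more than $\lceil n/2\rceil$ rows. Most recently, Vanzi \cite{V} proved for $n\ge11$ that $\Omega(n)$ contains every non-hook partition with at most $\lfloor\log_2n\rfloor+b(n)-1$ rows, and that this bound is sharp. Here $b(n)$ is the number of ones in the binary expansion of $n$.

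From now on $p=2$. Our main result describes $\Omega(n)$ for all $n$. The description is recursive, and the recursion passes through products of characters, so we begin with some notation.

A \emph{family} is a finite multiset $\Gamma$ of non-empty partitions, called its \emph{components}, of which at most one is neither a single row nor a single column. We write $|\Gamma|$ for the total number of boxes and $\Gamma'$ for the family of conjugate partitions. If $|\Gamma|=n$, then $\sbc(\Gamma)$ denotes the multiplicity of $\triv_{P_n}$ in the character of $S_n$ induced from the outer product of the $\chi^\gamma$ for $\gamma\in\Gamma$. A partition is regarded as a family with one component, so that $\sbc(\lambda)=\sbc^\lambda$. To \emph{delete a longest row} of $\Gamma$ is to delete the first row of a component whose first row is as long as possible, and similarly for columns. Empty components are discarded.

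\begin{definition}\label{def:run}
A \emph{pair} $(m,\Delta)$ consists of an integer $m$ and a family $\Delta$. Its \emph{size} is $N=m+|\Delta|$ and its \emph{slack} is $\delta=\lceil N/2\rceil-m$. If $m\ge2$ and $\delta\ge1$, then its \emph{successor} is the pair $(r-2\delta,\Delta^+)$, where $\Delta^+$ is obtained as follows:
\begin{quote}
delete a longest row of $\Delta$, of length $r$ say; conjugate what is left; adjoin the one-row partition $(\delta)$ as a new component.
\end{quote}
Given a non-empty family $\Gamma$, delete a longest column. Let $m_0$ be its length and let $\Gamma_0$ be what is left. The \emph{run} of $\Gamma$ is the sequence $(m_0,\Gamma_0),\dots,(m_k,\Gamma_k)$ obtained by taking successors for as long as possible. Writing $\delta_i$ for the slack of $(m_i,\Gamma_i)$, we say that $\Gamma$ is
\begin{itemize}
\item \emph{interior} if $m_k\le1$;
\item \emph{boundary} if $m_k\ge2$ and $\delta_k=0$;
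\item \emph{exterior} if $m_k\ge2$ and $\delta_k<0$.
\end{itemize}
\end{definition}

A pair of size $N$ has a successor of size $\lfloor N/2\rfloor$, so $k\le\log_2|\Gamma|$. The outcome does not depend on how ties are broken (Lemma~\ref{lem:ties}).

\begin{definition}\label{def:exc}
The following families are called \emph{exceptional}:
\begin{enumerate}[label=(\alph*)]
\item the partitions $(3,3,2^{M-3})$, where $M\ge3$ and $b(M)\le2$;
\item the partitions $(t+2,t+1,1^{2t-3})$, where $t\ge2$ is a power of $2$;
\item the partitions $(t+2,t+2,1^{2t-2})$, where $t\ge2$ is a power of $2$;
\item the ten partitions
\[ (5,3),\ (5,5),\ (4,3,3),\ (3^3),\ (3^4,2,1^2),\ (3^5,1),\ (3^5,1^2),\ (3^6),\ (3^6,2),\ (3^7); \]
\item the families $\{(3,3),(2)\}$ and $\{(2^5),(1^6)\}$, and the families $\{(2^{M-1}),(1,1)\}$ where $M\ge4$ is a power of $2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
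Let $\Gamma$ be a partition of $n\ge1$, or more generally any family with $n$ boxes, and let $(m_k,\Gamma_k)$ be the last pair in its run.
\begin{enumerate}
\item If $\Gamma$ is exterior, then $\sbc(\Gamma)=0$.
\item If $\Gamma$ is boundary, then $\sbc(\Gamma)=\sbc(\Gamma_k')$, and $|\Gamma_k'|=\lfloor n/2^{k+1}\rfloor$.
\item If $\Gamma$ is interior, then $\sbc(\Gamma)=0$ if and only if $\Gamma$ is exceptional.
\end{enumerate}
\end{theorem}

Thus whether $\lambda\in\Omega(n)$ is decided after at most $\log_2n$ halvings, each of which only deletes, adjoins or conjugates parts of a diagram. No Littlewood--Richardson or plethysm coefficient has to be computed.

\begin{example}
The partition $(23,2,2,1^5)$ of $32$ has run
\[ \big(8,\{(22,1,1)\}\big),\quad \big(6,\{(2),(8)\}\big),\quad \big(4,\{(1,1),(2)\}\big), \]
with slacks $8,2,0$. Applying (2) twice gives $\sbc^{(23,2,2,1^5)}=\sbc(\{(2),(1,1)\})=\sbc^{(1,1)}=0$. The run of $(23,3,1^6)$ ends instead at $(4,\{(2),(2)\})$, and we obtain $\sbc^{(23,3,1^6)}=\sbc^{(2)}=1$. Finally, the run of $(13,3^3,1^{10})$ ends at $(8,\{(3,3),(2)\})$. Since $\{(2^3),(1,1)\}$ is exceptional, $\sbc^{(13,3^3,1^{10})}=0$.
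\end{example}

A run can only be long if the diagram has many rows of length one. When there are no such rows, the theorem takes the following form.

\begin{corollary}\label{cor:LO}
Suppose that $\lambda\vdash n$ has no part equal to $1$. Then $\sbc^\lambda=0$ if and only if either $\lambda=(3,3,2^{n/2-3})$ with $n$ even and $b(n)\le2$, or $\lambda$ is one of
\[ (5,3),\quad(5,5),\quad(4,3,3),\quad(3^3),\quad(3^6),\quad(3^6,2),\quad(3^7). \]
\end{corollary}

When $n$ is a power of $2$, this was conjectured by Law and Okitani \cite{LO}.

The article is organised as follows. Section~\ref{sec:prelims} fixes notation and collects the results that we quote. Section~\ref{sec:pleth} gives several ways of producing constituents of plethysms with $h_2$. In Section~\ref{sec:runs} we prove parts (1) and (2) of Theorem~\ref{thm:main}, by finding the part of highest degree in an iterated symmetric square of a graded superspace. Part (3) is proved for partitions in Section~\ref{sec:interior} and for all families in Section~\ref{sec:families}. None of the proofs uses a computer.

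\begin{remark}
The set $\Omega(n)$ also labels the simple modules of the complex Hecke algebra of the pair $(S_n,P_n)$, and its conjugate labels the characters lying over $\operatorname{sgn}{\downarrow}_{P_n}$. As a check on Theorem~\ref{thm:main}, a count by hand shows that it excludes $15$, $77$ and $879$ partitions for $n=8$, $16$ and $32$ respectively. The last figure agrees with the direct computation in \cite{LO}.
\end{remark}

\section{Preliminaries}\label{sec:prelims}

The number of parts of $\lambda$ is $\ell(\lambda)$. We write $\lambda+\mu$ for the partwise sum and $\lambda\sqcup\mu$ for the union of the parts. In explicit partitions with single-digit parts we often omit the commas, so $(521)$ means $(5,2,1)$. A partition is \emph{even} if all of its parts are. Deleting the first column of $\lambda$ leaves $\bar\lambda$, and deleting the first row as well leaves the \emph{inside partition} $I(\lambda)$. We set
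\[ d(\lambda):=\ell(\lambda)-|I(\lambda)|,\qquad \Omega:=\textstyle\bigcup_n\Omega(n). \]

\subsection{Symmetric functions}
Our notation is that of \cite{Mac}. In particular, $\circ$ is plethysm and $f^\perp$ is adjoint to multiplication by $f$. If $f$ is Schur positive, then $\lambda\in f$ means that $\ip{f,s_\lambda}>0$. For a family $\Gamma$ we put $s_\Gamma:=\prod_{\gamma\in\Gamma}s_\gamma$.

Let $F_n$ be the Frobenius characteristic of $\triv_{P_n}{\uparrow}^{S_n}$, so that $\sbc(\Gamma)=\ip{F_n,s_\Gamma}$. The structure of $P_n$ gives
\begin{equation}\label{eq:F}
F_{2N}=F_N\circ h_2,\qquad F_{2N+1}=h_1F_{2N},\qquad F_{2^{k+1}}=h_2\circ F_{2^k},
\end{equation}
and $F_n$ is the product of the $F_{2^k}$ over the binary digits of $n$. By \cite[I.5, I.8]{Mac}, $h_N\circ h_2$ is the sum of the $s_\sigma$ over the even partitions $\sigma$ of $2N$, and $(j+2,1^j)\in e_{j+1}\circ h_2$. We also use the classical expansions
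\begin{equation}\label{eq:small}
\begin{gathered}
s_{(21)}\circ h_2=s_{(51)}+s_{(42)}+s_{(321)},\qquad e_3\circ h_2=s_{(411)}+s_{(33)},\\
s_{(22)}\circ h_2=s_{(62)}+s_{(521)}+s_{(44)}+s_{(422)}+s_{(3311)}.
\end{gathered}
\end{equation}
It follows that $\Omega(4)=\{(4),(22)\}$ and
\begin{equation}\label{eq:O8}
\Omega(8)=\{(8),(62),(521),(44),(422),(3311),(2222)\}.
\end{equation}
For $n\le10$, membership of $\Omega(n)$ can be read off from these by Pieri's rule, and we do so without comment. It also follows that
\begin{equation}\label{eq:oneodd}
\text{every partition with at most one odd part lies in }\Omega.
\end{equation}
The only hook in $\Omega(2^k)$ is $(2^k)$ \cite{G}, and so by Pieri's rule
\begin{equation}\label{eq:hooks}
(n-j,1^j)\in\Omega\iff j<b(n).
\end{equation}

We need two facts about products. The first is the Parthasarathy--Ranga Rao--Varadarajan conjecture in type $A$, which is a theorem of Kumar \cite{K} and Mathieu \cite{Mat}.

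\begin{theorem}\label{thm:PRV}
Let $\alpha$ and $\beta$ be partitions with at most $L$ parts, viewed as vectors of length $L$. If $w\beta$ is any rearrangement of $\beta$, then the partition obtained by sorting $\alpha+w\beta$ occurs in $s_\alpha s_\beta$.
\end{theorem}

The second holds because the two skew diagrams involved are translates of each other:
\begin{equation}\label{eq:addrow}
\text{if }\rho\in s_\alpha s_\beta\text{ and }r\ge\rho_1,\text{ then }(r)\sqcup\rho\in s_{(r)\sqcup\alpha}\,s_\beta.
\end{equation}
The same is true for columns.

\subsection{Schur functors of superspaces}
We refer to \cite{BR,S,CW} for this material. Let $V$ be a finite-dimensional complex superspace. The group $S_n$ acts on $V^{\otimes n}$ with the usual signs. The multiplicity spaces $\sS_\lambda(V)$ for this action are simple $\mathfrak{gl}(V)$-modules or zero. Schur functors of direct sums, and their composites, decompose just as they do for ordinary vector spaces. If $y$ is an odd vector, then $\sS_\lambda(y\otimes U)\cong y^{|\lambda|}\otimes\sS_{\lambda'}(U)$, where $y^j$ denotes the $j$th tensor power of the line $\ip y$.

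We write $S^2=\sS_{(2)}$. Then $S^2V$ has a basis consisting of the products of two distinct basis vectors of $V$ and the squares of the even ones. The square of an odd vector is zero. Put $\sF_n(V):=(V^{\otimes n})^{P_n}$, so that $\sF_{2N}(V)=\sF_N(S^2V)$ and $\sF_{2N+1}(V)=V\otimes\sF_{2N}(V)$.

\begin{lemma}\label{lem:hw}
Let $V=\ip{v_1}\oplus\dots\oplus\ip{v_k}\oplus U$, where each $v_i$ is even or odd and $U$ is even. Starting from $\lambda$, for $i=1,\dots,k$ in turn delete the first row of what remains if $v_i$ is even, and its first column if $v_i$ is odd. Let $l_i$ be the number of boxes deleted at step $i$, and let $\rho$ be the partition left at the end. Then $(l_1,\dots,l_k,\rho)$ determines $\lambda$. Moreover $\sS_\lambda(V)\ne0$ if and only if $\ell(\rho)\le\dim U$, and in that case the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $V$ is graded with $\deg v_1>\dots>\deg v_k>\deg U$, then the part of highest degree in $\sS_\lambda(V)$ is $v_1^{l_1}\cdots v_k^{l_k}\otimes\sS_\rho(U)$.
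\item Order a basis of $V$ as $v_1,\dots,v_k$ followed by a basis of $U$. Then the highest weight of $\sS_\lambda(V)$ is $(l_1,\dots,l_k,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=\ip{v_1}\oplus V'$. Then $\sS_\lambda(V)=\bigoplus_\eta v_1^{|\lambda/\eta|}\otimes\sS_\eta(V')$, where $\lambda/\eta$ runs over the horizontal strips if $v_1$ is even and the vertical strips if $v_1$ is odd. There is a smallest such $\eta$, namely the partition $\eta^0$ left by the first deletion. Each $\sS_\eta(V')$ embeds in $\sS_{\eta^0}(V')\otimes(V')^{\otimes|\eta/\eta^0|}$. Hence only $\eta^0$ contributes in the highest degree, and everything up to (i) follows by induction on $k$. Part (ii) follows from (i), since $\sS_\lambda(V)$ is simple.
\end{proof}

\section{Constituents of plethysms with $h_2$}\label{sec:pleth}

For $\lambda\vdash2N$ and $\kappa\vdash N$, we write $\lambda\to\kappa$ if $\lambda\in s_\kappa\circ h_2$. By \eqref{eq:F},
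\begin{equation}\label{eq:arrow}
\lambda\in\Omega\iff\lambda\to\kappa\text{ for some }\kappa\in\Omega.
\end{equation}
The first three lemmas of this section are known, and we include their short proofs. The first is the semigroup property of plethysm; see \cite{Br}.

\begin{lemma}\label{lem:semi}
If $\lambda^1\to\kappa^1$ and $\lambda^2\to\kappa^2$, then $\lambda^1+\lambda^2\to\kappa^1+\kappa^2$ and $\lambda^1\sqcup\lambda^2\to\kappa^1+\kappa^2$.
\end{lemma}

\begin{proof}
For a vector space $W$, the Borel--Weil theorem makes $\bigoplus_\kappa\sS_\kappa(W)$ an integral domain, graded by $\kappa$, on which $\GL(W)$ acts by automorphisms. Take $W=S^2V$ and multiply two highest weight vectors for $\GL(V)$. This proves the first claim. For the second take $W=\Lambda^2V$, and note that $\lambda\to\kappa$ if and only if $\lambda'\in s_\kappa\circ e_2$.
\end{proof}

\begin{lemma}\label{lem:3col}
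Suppose that $\lambda\vdash2N$ and $\lambda'=(p,q,r)$ with $N\ge p\ge q\ge r\ge0$. Then $\lambda\to\kappa$ if and only if $\kappa=(N-r,N-q,N-p)$.
\end{lemma}

\begin{proof}
If $\dim V=3$ then $\Lambda^2V\cong V^*\otimes\det$.
\end{proof}

The next lemma is a special case of \cite[Theorem A]{LO}. Part (i) goes back to \cite[Proposition 1.16]{BCV}.

\begin{lemma}\label{lem:tall}
Let $\lambda\vdash2N$ and $\theta=(\bar\lambda)'$. If $\ell(\lambda)>N$, then there is no $\kappa$ with $\lambda\to\kappa$.
\begin{enumerate}[label=(\roman*)]
\item If $\ell(\lambda)=N$, then $\lambda\to\kappa$ if and only if $\kappa=\theta$.
\item If $\ell(\lambda)=N-1$, then $\ip{s_\kappa\circ h_2,s_\lambda}=\ip{s_\kappa,\,h_1e_2^\perp s_\theta-h_1^\perp s_\theta}$. In particular, $\lambda\to\kappa$ if $\kappa\not\subseteq\theta$ and $\kappa$ arises from $\theta$ by removing a vertical strip of two boxes and then adding a box.
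\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is odd then $S^2(V\oplus\ip y)=S^2V\oplus yV$. Apply $\sS_\kappa$ and compare powers of $y$. We find that $e_j^\perp(s_\kappa\circ h_2)$ is zero for $j>N$, is $s_{\kappa'}$ for $j=N$, and is $h_2\cdot h_1^\perp s_{\kappa'}$ for $j=N-1$. Now use the expansion $s_\lambda=\sum_{j\ge0}(-1)^je_{\ell(\lambda)+j}\,h_j^\perp s_{\bar\lambda}$ of the dual Jacobi--Trudi determinant.
\end{proof}

The following lemma links plethysms to the successor of a pair.

\begin{lemma}\label{lem:step}
Let $\lambda\vdash2N$, $\mu=I(\lambda)$, $m=d(\lambda)$ and $\delta=N-\ell(\lambda)\ge0$. If $\nu\in s_{\mu'}h_\delta$ and $\ell(\nu)\le m$, then $\lambda\to(1^m)+\nu$.
\end{lemma}

\begin{proof}
Let $\kappa=(1^m)+\nu$. Take $V=\ip y\oplus\ip x\oplus U$, where $y$ is odd, $x$ and $U$ are even, and $\dim U\ge2N$. Consider the subspace
\[ W=\ip{yx}\oplus\ip{x^2}\oplus yU\ \subseteq\ S^2V. \]
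The raising operators of $\mathfrak{gl}(V)$ outside $\mathfrak{gl}(U)$ send $x$ to $y$, or send $U$ into $\ip x$ or $\ip y$. Each of them kills $yx$ and maps $W$ into $\ip{yx}$. They therefore kill the part of $\sS_\kappa(W)$ of highest degree in $yx$. As $yx$ is odd, this part is $(yx)^m\otimes\sS_\nu(\ip{x^2}\oplus yU)$. It contains
\[ (yx)^m(x^2)^\delta\otimes\sS_{\mu'}(yU)\ \cong\ y^{m+|\mu|}x^{m+2\delta}\otimes\sS_\mu(U). \]
Hence $\sS_\kappa(S^2V)$ has a highest weight vector of weight $(m+|\mu|,m+2\delta,\mu)=(\ell(\lambda),\lambda_1-1,\mu)$. By Lemma~\ref{lem:hw}(ii), it contains $\sS_\lambda(V)$.
\end{proof}

We now list some members of $\Omega$ which lie close to the exceptional partitions.

\begin{lemma}\label{lem:near}
The following partitions lie in $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item For $t\ge2$: $(t+1,t+1,1^{2t-2})$, $(t+2,t+1,1^{2t-1})$, $(t+3,t,1^{2t-3})$, $(t+3,t+1,1^{2t-2})$ and $(t+3,t+2,1^{2t-3})$.
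\item For $t\ge4$: $(t+3,t+1,1^{2t-4})$ and $(t+1,t+1,2,1^{2t-4})$.
\item $(533311)$, $(553111)$, $(733111)$, $(5431111)$, $(6331111)$, $(4333111)$, $(533333)$ and $(6,4,4,1^6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show that these five partitions $\lambda$ satisfy $\lambda\to\kappa$ for
\[ \kappa=(2^t),\quad(2^t,1),\quad(2^t),\quad(3,2^{t-1}),\quad(4,2^{t-2},1) \]
respectively. This suffices by \eqref{eq:oneodd}. For the first two use Lemma~\ref{lem:tall}(i), and for the third use Lemma~\ref{lem:step} with $\nu=(1^t)$. The last two are $(t+1,t+1,1^{2t-2})+(2)$ and $(t+1,t,1^{2t-3})+(2,2)$, so Lemmas~\ref{lem:tall}(i) and~\ref{lem:semi} apply.

(ii) Let $\tau=(3,3,2^{t-4},1,1)$. Then $\tau\to(t-2,2)$ by Lemma~\ref{lem:3col}, so $\tau\in\Omega$. We show that $\lambda\to\tau$ for both partitions $\lambda$. For the second, apply Lemma~\ref{lem:tall}(ii) with $\theta=(3,2^{t-1})$, passing through $(3,2^{t-3},1,1)$.

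For the first, let $V=\ip y\oplus X$ with $y$ odd and $X$ even of dimension $2$. Then $S^2V=yX\oplus S^2X$. The part of $\sS_\tau(S^2V)$ of highest degree in $y$ is
\[ y^{2t-2}\otimes\sS_{(t,t-2)}(X)\otimes\Lambda^2(S^2X). \]
Since $\Lambda^2(S^2X)=\sS_{(3,1)}(X)$, this contains $y^{2t-2}\otimes\sS_{(t+2,t)}(X)$. So there is a highest weight vector of weight $(2t-2,t+2,t)$, as required.

(iii) For the first five, the skew Schur function of $\lambda/(3311)$ is respectively
\[ s_{(22)}h_2e_2,\quad s_{(22)}h_2e_2,\quad h_4h_2e_2,\quad s_{(21)}h_2e_3,\quad h_3h_2e_3. \]
Each of these contains $s_{(521)}$. Thus $\lambda\in s_{(3311)}s_{(521)}$, and this product is a summand of $F_{16}=h_2\circ F_8$. Next, Lemma~\ref{lem:tall}(ii) gives $(4333111)\to(3311)$, via $(441)\supset(331)$, and $(6,4,4,1^6)\to(4321)$, via $(33311)\supset(3321)$. Finally, $(533333)=\big((31)+(22)\big)\sqcup(33)\sqcup(33)\to(532)$ by Lemma~\ref{lem:semi}. All of $(3311)$, $(4321)$ and $(532)$ lie in $\Omega$.
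\end{proof}

\section{Exterior and boundary families}\label{sec:runs}

We start with some arithmetic. Let $(m,\Delta)$ be a pair of size $N$ and slack $\delta$, and let $\eps\in\{0,1\}$ be the parity of $N$. Then $|\Delta|=\lfloor N/2\rfloor+\delta$. Suppose that the pair has a successor $(m^+,\Delta^+)$. Let $r$ be the length of the deleted row, and let $c=|\Delta|-r$ be the number of boxes outside it. Then the successor has size $|\Delta|-\delta=\lfloor N/2\rfloor$, and
\begin{equation}\label{eq:succ}
m^+=r-2\delta=m-\eps-c.
\end{equation}
For the $i$th pair in a run we denote these quantities by $n_i$, $\delta_i$, $\eps_i$, $r_i$ and $c_i$. We call a pair \emph{interior} if taking successors leads to a pair with first entry at most $1$.

If $\Gamma$ is a single partition $\lambda\vdash n$ with $2\le\ell(\lambda)<\lceil n/2\rceil$, then
\begin{equation}\label{eq:first}
m_1=d(\lambda)-\eps_0,\qquad\Gamma_1=\{I(\lambda)',(\delta_0)\}.
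\end{equation}
In particular,
\begin{equation}\label{eq:d1}
\lambda\text{ is interior whenever }\ell(\lambda)<\lceil n/2\rceil\text{ and }d(\lambda)\le1.
\end{equation}

\begin{lemma}\label{lem:ties}
Suppose that a choice between two components arises in a run. Then either the run is interior whichever choices are made, or the family consists of two equal columns.
\end{lemma}

\begin{proof}
Suppose that two components of $\Gamma_i$ have a row of the maximal length $r_i$. Then $\Gamma_{i+1}$ has a column of length $r_i\ge m_{i+1}+2$. If $m_{i+1}\ge2$, it follows that $\delta_{i+1}\ge1$ and $c_{i+1}\ge r_i-1$. Thus $m_{i+2}<0$ by \eqref{eq:succ}.

Suppose instead that the choice is the initial one, and that $m_0\ge2$. Then $\Gamma_0$ has a column of length $m_0$. If $\Gamma_0$ has no other boxes, then $\Gamma$ consists of two equal columns. Otherwise $\delta_0\ge1$ and $c_0\ge m_0-1$, so $m_1\le1$.
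\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Suppose that $m_k\ge2$ and $\delta_k\le0$. For $i<k$ we have $r_i=m_{i+1}+2\delta_i\ge4$. So the row deleted from $\Gamma_i$ is either the whole of an adjoined component, or comes from a row or column of a component of $\Gamma$. In the latter case we call it a \emph{line} of that component. The column deleted at the start is also a line.

We shall construct a graded superspace $V$ and compute the part of highest degree in $\sF_n(V)$ in two ways.

\smallskip
\noindent\textbf{The superspace.}
For each $\gamma\in\Gamma$, let $V^\gamma$ be the direct sum of an even space $U^\gamma$ of dimension $n$ and one basis vector for each line of $\gamma$. This vector is even if the line is a row of $\gamma$, and odd if it is a column. Let $V=\bigoplus_\gamma V^\gamma$. Let $H$ be the product of the groups $\GL(U^\gamma)$ and the torus which scales the vectors of the lines. Put $V_0=V$ and $V_{i+1}=S^2V_i$.

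For $0\le i\le k$ we define an odd vector $a_i\in V_i$ and a subspace $R_i\subseteq V_i$, which is a direct sum of simple $H$-modules called \emph{blocks}. Let $a_0$ be the vector of the initial column. The blocks of $R_0$ are the spaces $U^\gamma$ and the spans of the vectors of the other lines. In general, $R_i$ will have
\begin{itemize}
\item a \emph{large} block for each $\gamma\in\Gamma$, which is $U^\gamma$ twisted by a linear character;
\item a one-dimensional block for each line that is still to be deleted;
\item a one-dimensional block for each adjoined component that is present in $\Gamma_i$.
\end{itemize}
A one-dimensional block is even or odd according as it currently represents a row or a column. For $i<k$, let the even vector $x_i$ span the block of the row deleted from $\Gamma_i$. We put $a_{i+1}:=a_ix_i$. The blocks of $R_{i+1}$ are $\ip{x_i^2}$, which represents the new component $(\delta_i)$, and the spaces $a_iB$, where $B\ne\ip{x_i}$ is a block of $R_i$. Multiplication by $a_i$ changes parities, which matches the conjugation in Definition~\ref{def:run}. By induction, the characters by which the centre of $H$ acts on $a_i$ and on the blocks of $R_i$ are multiplicatively independent.

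Let $E_i$ be the tensor product of the following factors: $a_i^{m_i}$; each one-dimensional block of $R_i$, raised to the length of the row or column that it represents; and $\sS_\rho(B)$ for each large block $B$, where $\rho$ is the part of the corresponding $\gamma$ that is never deleted, in its current orientation. This is a simple $H$-module. By \eqref{eq:succ} we have $m_i=\eps_i+m_{i+1}+c_i$ and $r_i=m_{i+1}+2\delta_i$. These equations say that $E_i\cong a_i^{\eps_i}\otimes E_{i+1}$. Hence
\begin{equation}\label{eq:E0}
E_0\cong a_0^{\eps_0}\cdots a_{k-1}^{\eps_{k-1}}a_k^{m_k}\otimes\bigotimes_B\sS_{\gamma_B}(B).
\end{equation}
Here $B$ runs over the blocks of $R_k$, and $\gamma_B$ is the corresponding component of $\Gamma_k$, or is empty.

\smallskip
\noindent\textbf{The grading.}
Working downwards from $i=k$, we attach a positive integer $g_i(B)$ to each block $B$ of $R_i$:
\[ g_k(B):=1,\qquad g_i(x_i):=g_{i+1}(x_i^2),\qquad g_i(B):=g_{i+1}(a_iB)+g_i(x_i)\quad\text{for }B\ne\ip{x_i}. \]
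All large blocks of $R_i$ receive the same value $G_i$. We have $G_i=G_{i+1}+g_i(x_i)$, and by induction $G_i$ is the largest value of $g_i$. For $i<k$, the smallest value is taken only on $x_i$.

Fix a basis of $R_i$ compatible with the blocks. We claim that
\begin{equation}\label{eq:tri}
g_i(v)+g_i(v')>G_i\quad\text{for all distinct basis vectors }v,v'.
\end{equation}
This is clear for $i=k$. For $i<k$ we may assume that $v\ne x_i$. Then $g_i(v)=g_{i+1}(a_iv)+g_{i+1}(x_i^2)>G_{i+1}$ by induction, while $g_i(v')\ge g_i(x_i)$. This proves \eqref{eq:tri}.

Give $a_0$ degree $0$, and give each block $B$ of $R_0$ degree $-g_0(B)$. This grades every $V_i$. Define the \emph{gap} of a homogeneous vector $v\in V_i$ to be $\deg a_i-\deg v$. We claim that each block $B$ of $R_i$ has gap $g_i(B)$, and that
\begin{equation}\label{eq:K}
V_i=\ip{a_i}\oplus R_i\oplus K_i,\quad\text{where }K_i\text{ is spanned by vectors of gap greater than }G_i.
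\end{equation}
This holds for $i=0$, with $K_0=0$. Suppose that it holds for some $i<k$. The product of two vectors of gaps $g$ and $g'$ has gap $g+g'-g_i(x_i)$ in $V_{i+1}$, which gives the claim about the blocks. Since $a_i^2=0$, the remaining basis vectors of $V_{i+1}$ are products involving $K_i$, and products of two basis vectors of $R_i$ other than $x_i^2$. In each case $g+g'>G_i$. This follows from \eqref{eq:tri}, using $2g_i(v)>g_i(v)+g_i(x_i)$ for a square $v^2$. So these products have gap greater than $G_{i+1}$, and \eqref{eq:K} is proved.

\smallskip
\noindent\textbf{The first computation.}
Let $N=\lfloor n_k/2\rfloor=\lfloor n/2^{k+1}\rfloor$. Then
\[ \sF_n(V)\cong V_0^{\otimes\eps_0}\otimes\dots\otimes V_k^{\otimes\eps_k}\otimes\sF_N(V_{k+1}). \]
By \eqref{eq:K}, the part of highest degree in $V_i$ is $\ip{a_i}$ for $i\le k$. The part of highest degree in $V_{k+1}$ is $a_kR_k$, which has degree $2\deg a_k-1$. So $\sF_n(V)$ vanishes in degrees greater than
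\[ D:=\sum_{i\le k}\eps_i\deg a_i+N(2\deg a_k-1), \]
and its part of degree $D$ is $T:=a_0^{\eps_0}\cdots a_k^{\eps_k}\otimes\sF_N(a_kR_k)$. Since $|\Gamma_k|=N+\delta_k$, it follows from \eqref{eq:E0} that $E_0$ has degree $D-\delta_k$.

If $\delta_k=0$, then $m_k=N+\eps_k$, and \eqref{eq:E0} becomes $E_0\cong a_0^{\eps_0}\cdots a_k^{\eps_k}\otimes\bigotimes_B\sS_{\gamma_B'}(a_kB)$. The central characters of the spaces $a_kB$ are independent. Hence $E_0$ has multiplicity $\ip{F_N,s_{\Gamma_k'}}=\sbc(\Gamma_k')$ in $T$.

\smallskip
\noindent\textbf{The second computation.}
As $\eta=(\eta^\gamma)_{\gamma\in\Gamma}$ runs over the tuples of partitions of total size $n$, the module $\sF_n(V)$ is the direct sum of $\ip{F_n,\prod_\gamma s_{\eta^\gamma}}$ copies of $\bigotimes_\gamma\sS_{\eta^\gamma}(V^\gamma)$. The vector $a_0$ has the highest degree in $V$, and $x_i$ has the highest degree in $R_i$. So within $V^\gamma$, the degrees of the lines decrease strictly in their order of deletion, and all exceed the degree of $U^\gamma$. By Lemma~\ref{lem:hw}(i), the part of highest degree in the summand indexed by $\eta$ is a simple $H$-module. It is isomorphic to $E_0$ precisely when $\eta^\gamma=\gamma$ for all $\gamma$.

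If $\delta_k<0$, then $E_0$ has degree greater than $D$, so this summand cannot occur and $\sbc(\Gamma)=0$. If $\delta_k=0$, then a summand can meet $T$ only in its own part of highest degree. Hence $E_0$ has multiplicity $\sbc(\Gamma)$ in $T$, and so $\sbc(\Gamma)=\sbc(\Gamma_k')$.
\end{proof}

We finish this section by showing that the components of an interior pair can be merged into one partition without leaving the interior.

\begin{lemma}\label{lem:merge}
Let $(m,\Delta\cup\Theta)$ be an interior pair, where every component of $\Theta$ is a row or a column. Let $L\ge\max\{m,1\}$, and suppose that no column of $\Delta$ is longer than $L$. Then there exists $\nu\in s_\Delta$ such that $\ell(\nu)\le L$ and $(m,\{\nu\}\cup\Theta)$ is interior.
\end{lemma}

\begin{proof}
We use induction on the length of the run. First note that there is some $\nu^0\in s_\Delta$ with $\ell(\nu^0)\le L$ which either is the union of the components of $\Delta$ or has exactly $L$ parts. To see this, multiply in the components one at a time, applying Theorem~\ref{thm:PRV} with $w$ reversing the order of the coordinates. If $m\le1$, we take $\nu=\nu^0$.

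Now let $m\ge2$. The slack $\delta$ is positive, and it is unchanged by merging. Let $r$, $c$ and $m^+$ be as in \eqref{eq:succ}.

If $m^+\le1$, we again take $\nu=\nu^0$. If $\nu^0$ is the union, then $m^+$ is unchanged. If $\ell(\nu^0)=L$, then at least $L-1\ge m-1$ boxes lie outside any row, so the new value of $m^+$ is at most $1$.

Suppose that $m^+\ge2$, so that $c\le m-2$. Let $\Delta^-\cup\Theta^-$ be the result of deleting the longest row, and put $\Theta^+=(\Theta^-)'\cup\{(\delta)\}$. The successor $(m^+,(\Delta^-)'\cup\Theta^+)$ satisfies the hypotheses of the lemma with $r$ in place of $L$. By induction there is some $\rho\in s_{\Delta^-}$ such that $\rho_1\le r$ and $(m^+,\{\rho'\}\cup\Theta^+)$ is interior. Let $\nu=\rho$ if the deleted row lay in $\Theta$, and $\nu=(r)\sqcup\rho$ if it lay in $\Delta$. Then $\nu\in s_\Delta$ by \eqref{eq:addrow}, and $\ell(\nu)\le c+1\le L$. The pair $(m,\{\nu\}\cup\Theta)$ has successor $(m^+,\{\rho'\}\cup\Theta^+)$, so it is interior.
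\end{proof}

\section{Interior partitions}\label{sec:interior}

In this section we prove Theorem~\ref{thm:main}(3) for partitions. The labels (a)--(e) refer to Definition~\ref{def:exc}. We first deal with the exceptions themselves.

\begin{lemma}\label{lem:exc}
Let $M\ge3$ and $t\ge2$.
\begin{enumerate}[label=(\roman*)]
\item We have $(3,3,2^{M-3})\in\Omega$ if and only if $b(M)\ge3$, and $(3,2^{M-2},1)\in\Omega$ if and only if $b(M)\ge2$.
\item Each of $(t+2,t+1,1^{2t-3})$ and $(t+2,t+2,1^{2t-2})$ lies in $\Omega$ if and only if $b(t)\ge2$.
\item Every exceptional partition is interior and lies outside $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:3col}, these two partitions correspond to $(M-2,1,1)$ and $(M-1,1)$. Now use \eqref{eq:hooks}.

(ii) We apply Lemma~\ref{lem:tall}(ii). Recall that members of $\Omega(N)$ have at most $\lceil N/2\rceil$ rows. For the first partition, $\theta=(2^t,1)$, and the only constituent of $h_1e_2^\perp s_\theta-h_1^\perp s_\theta$ with at most $t$ rows is $(3,2^{t-2},1)$. For the second, $\theta=(2^{t+1})$, and the only constituent with at most $t+1$ rows is $(3,2^{t-2},1,1)$. By \eqref{eq:F}, the latter lies in $\Omega$ if and only if $(3,2^{t-2},1)$ does. By Lemma~\ref{lem:3col}, this happens if and only if $(t-1,1)\in\Omega$.

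(iii) The partitions in (a) and (d) have $d\le0$ and positive slack, so they are interior by \eqref{eq:d1}. For those in (b) and (c) we have $m_1=t-1$ and $\delta_1\ge1$, and every row of $\Gamma_1$ has length one. So these are also interior.

It remains to show that the partitions in (d) lie outside $\Omega$. For $(53)$, $(55)$, $(433)$ and $(333)$ this follows from \eqref{eq:O8} and Pieri's rule. By Lemma~\ref{lem:3col}, the partitions $(3^4,2,1^2)$, $(3^5,1)$, $(3^6)$ and $(3^6,2)$ correspond to $(431)$, $(332)$, $(333)$ and $(433)$. Finally, removing a box from $(3^5,1^2)$ or $(3^7)$ always gives one of the four partitions just treated.
\end{proof}

\begin{proposition}\label{prop:interior}
Every interior partition which is not exceptional lies in $\Omega$.
\end{proposition}

The proof is by induction on the size. The next lemma records what we shall need from the inductive hypothesis. Note that the exceptional partitions $\kappa$ with $\kappa_1>\kappa_2$ are $(53)$, $(433)$ and those in (b).

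\begin{lemma}\label{lem:IH}
Suppose that Proposition~\ref{prop:interior} holds for partitions of $N$, and let $\kappa\vdash N$.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa$ is not a hook, $\ell(\kappa)<\lceil N/2\rceil$ and $d(\kappa)\le2$, then $\kappa\in\Omega$ or $\kappa$ is exceptional.
\item If $\kappa$ is not a hook and $\ell(\kappa)\le3$, then $\kappa\in\Omega$ unless $\kappa$ is one of $(33)$, $(53)$, $(55)$, $(332)$, $(333)$, $(431)$ and $(433)$.
\item Suppose that $\kappa$ is exceptional. Let $\kappa^*$ be obtained by moving a removable box of $\kappa$ from below the first row to the end of the first row. Then $\kappa^*\in\Omega$, unless $(\kappa,\kappa^*)$ is $((332),(431))$ or $((431),(53))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:first} we have $m_1\le2$, and we may assume that $m_1=2$. Then $N$ is even. The family $\Gamma_1$ has two components, so $n_1\ge4$. If $n_1=4$, then $\kappa=(521)\in\Omega$. Otherwise $\delta_1\ge1$ and $c_1\ge1$, so $m_2\le1$ and $\kappa$ is interior.

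(ii) This follows from (i) when $N\ge7$, and from Pieri's rule when $N\le6$.

(iii) For $\kappa$ in (b) or (c), each $\kappa^*$ other than $(53)$ appears in Lemma~\ref{lem:near}(i) or (ii). For $\kappa$ in (a) or (d) we have $d(\kappa^*)\le d(\kappa)+1\le1$, so $\kappa^*$ is interior by \eqref{eq:d1}. If $\kappa$ is $(53)$, $(55)$ or $(433)$, then $\kappa^*$ is $(62)$, $(64)$ or $(532)$. Otherwise $\kappa^*_1=4>\kappa^*_2$. In that case $\kappa^*$ can be exceptional only if it is $(431)$ or $(433)$. The first comes only from $\kappa=(332)$, and the second does not come from an exceptional partition.
\end{proof}

We treat separately the partitions to which Lemma~\ref{lem:step} does not apply. For this we need one more piece of notation. The \emph{type} of a partition $\kappa$ is $J=(\kappa_2,\kappa_3,\dots)'$. Thus the columns of $\kappa$ with more than one box have lengths $J_1+1,J_2+1,\dots$, and $\kappa$ is determined by its size and its type. We write $\lambda\to[J]$ if $\lambda\to\kappa$ for the partition $\kappa$ of type $J$. Every even partition satisfies $\sigma\to[\varnothing]$, and by Section~\ref{sec:prelims},
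\begin{equation}\label{eq:pieces}
(j+2,1^j)\to[(j)],\qquad(33)\to[(2)],\qquad(42)\to[(1)],\qquad(44)\to[(1,1)].
\end{equation}
By Lemma~\ref{lem:semi}, if $\lambda^1\to[J^1]$ and $\lambda^2\to[J^2]$, then both $\lambda^1+\lambda^2$ and $\lambda^1\sqcup\lambda^2$ are related in this way to $[J^1\sqcup J^2]$.

\begin{lemma}\label{lem:terminal}
Suppose that Proposition~\ref{prop:interior} holds for partitions of size less than $2N$. Let $\lambda\vdash2N$ and $\delta=N-\ell(\lambda)$. If $\ell(\lambda)\ge2$ and
\begin{equation}\label{eq:term}
\lambda_1-\lambda_2<2\delta,
\end{equation}
then $\lambda\in\Omega$ or $\lambda$ is exceptional.
\end{lemma}

\begin{proof}
Assume that $\lambda$ is not exceptional. Condition \eqref{eq:term} implies that $\delta\ge1$ and that $\lambda$ is not a hook. Let $u$ be the number of parts equal to $1$, and let $o$ be the number of other odd parts. Then $u+o$ is even, and by \eqref{eq:oneodd} we may assume that $u+o\ge2$.

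Call a partition \emph{generic} if it is related to $[(1,1)]$, $[(2,1)]$ or $[(2,2)]$. Generic partitions of size at most $2N$ lie in $\Omega$, by Lemma~\ref{lem:IH}(ii). Adding an even partition, or taking the union with one, preserves genericity. The partitions of $N$ of these three types are exactly the constituents of $s_{(22)}h_{N-4}$. So by \eqref{eq:small},
\begin{equation}\label{eq:generic}
\text{every constituent of }s_{(521)}s_\sigma\text{ or }s_{(422)}s_\sigma\text{ is generic, if }\sigma\text{ is even.}
\end{equation}
By Lemma~\ref{lem:IH}(ii), we also have $\lambda\in\Omega$ if $N$ is odd and $\lambda\to[(2,1,1)]$.

\smallskip
\noindent\textbf{Case (I): $u+o=2$.}
Let $x\ge y$ be the odd parts of $\lambda$, and let $f_1\ge\dots\ge f_k$ be its even parts.

\emph{Suppose that $k=0$.} Then $y\ge3$, and $\lambda$ is not $(33)$, $(53)$ or $(55)$. So $\lambda$ is the sum of an even partition and one of
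\[ (73)=(31)+(42),\qquad(75)=(33)+(42),\qquad(77)=(33)+(44), \]
where the last is needed only if $x=y$. In the first two cases $\lambda$ is generic. In the third, $\lambda\to[(2,1,1)]$ and $N=x$ is odd.

\emph{Suppose that $k\ge1$ and $x\ge5$.} Subtracting $5$, $2$ and $1$ from the parts $x$, $f_1$ and $y$ leaves only even parts. So $\lambda$ is generic, by Theorem~\ref{thm:PRV} and \eqref{eq:generic}.

\emph{Suppose that $k\ge1$ and $x=3$.} The partition $(3,y)$ is related to $[(1)]$ or $[(2)]$. If $f_1>f_k$, then $(f_1,f_k)$ is the sum of $(42)$ and an even partition, so $\lambda$ is generic. We may therefore assume that all the even parts equal $f$.
\begin{itemize}
\item If $f\ge6$, then $\lambda$ is generic, since $(631)\in s_{(521)}s_{(2)}$ and $(633)\in s_{(521)}s_{(22)}$.
\item If $f=4$, then $k\ge2$, as $(431)$ and $(433)$ are exceptional. If $y=1$, then $\lambda$ is generic, since $(4431)\in s_{(422)}s_{(22)}$. If $y=3$, then $\lambda\to[(2,1,1)]$ and $N=2k+3$ is odd.
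\item If $f=2$, then $y=3$ since $\delta\ge1$, and Lemma~\ref{lem:exc}(i) applies.
\end{itemize}

\emph{Suppose that $x=y=1$.} Here $2\delta=\sum_i(f_i-2)-2$, so \eqref{eq:term} forces $k\ge2$ and $f_2\ge4$. If $f_1\ge6$, then $(f_1,f_2,1,1)$ is the sum of an even partition and either $(6411)\in s_{(521)}s_{(4)}$ or $(6611)\in s_{(521)}s_{(42)}$. So $\lambda$ is generic. If $f_1=4$ and $f_k=2$, then $\lambda$ is generic because $(411)\sqcup(42)$ is. Otherwise $\lambda=(4^k,1,1)$, and $k\ge3$ because $(4411)$ is exceptional. Then $\lambda\to[(2,1,1)]$ and $N=2k+1$ is odd.

\smallskip
\noindent\textbf{Case (II): $u+o\ge4$ and $u\le o$.}
Match each part $1$ with a different odd part greater than $1$, and group the remaining odd parts into $v=(o-u)/2$ pairs. By \eqref{eq:pieces} we have $\lambda\to\kappa$, where $\kappa$ has type $(2^v,1^u)$. Thus $\kappa$ has at most three rows, and $\kappa_2=u+v\ge2$. We are done unless $\kappa$ is one of the seven partitions in Lemma~\ref{lem:IH}(ii).

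Now $u=\kappa_2-\kappa_3$ and $o=\kappa_2+\kappa_3$, and $\lambda$ has $2(\kappa_1-\kappa_2)$ more boxes than $(3^o,1^u)$. This leaves the following possibilities.
\[ \begin{array}{c|l}
\kappa&\lambda\\ \hline
(33),\ (55)&(3^3,1^3),\ (3^5,1^5)\\
(332),\ (333)&(3^5,1),\ (3^6)\\
(431)&(533311),\ (3^4,2,1^2)\\
(433)&(533333),\ (3^6,2)\\
(53)&(553111),\ (4333111),\ (733111),\ (5332111),\ (33322111)
\end{array} \]
Each of these fails \eqref{eq:term}, is exceptional, or appears in Lemma~\ref{lem:near}(iii).

\smallskip
\noindent\textbf{Case (III): $u+o\ge4$ and $u>o$.}
Then $u\ge3$. Let $\lambda_1,\dots,\lambda_p$ be the parts greater than $1$, and put $w_i=\lambda_i-2$. We have $\sum_iw_i=u+2\delta$. Subtract $2$ from a largest entry of $w=(w_1,\dots,w_p)$, and do this $\delta$ times in all. Since $u>o$, no entry becomes negative. Let $j_1\ge\dots\ge j_p$ be the resulting entries. Their sum is $u$, and $j_1\ge2$.

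While the two largest entries differ by more than $2$, each step reduces their difference by $2$. Once the difference is at most $2$, it stays so. By \eqref{eq:term} we therefore have $j_1-j_2\le2$. In particular $j_2\ge1$.

Distribute the parts equal to $1$ among the other rows according to the $j_i$. By \eqref{eq:pieces}, $\lambda\to\kappa$, where the type $J$ of $\kappa$ consists of the non-zero $j_i$. This $\kappa$ is not a hook. It satisfies $\ell(\kappa)=j_1+1$ and $d(\kappa)=2j_1+1-u$. Moreover
\[ z:=\kappa_1-\kappa_2=N-u-\ell(J)=\delta+\#\{i\mid j_i=0\}\ge1. \]
If $z=1$, then $\delta=1$ and $p=\ell(J)$, and \eqref{eq:term} says that $w_1-w_2\le1$.

\emph{Suppose that $u\ge2j_1-1$}, that is, $d(\kappa)\le2$. Then $N=u+\ell(J)+z\ge2j_1+2$.

If equality holds, then $J=(j+1,j)$ for some $j$, and $z=1$. Thus $w=(j+2,j+1)$, and $\lambda=(t+2,t+1,1^{2t-3})$ with $t=j+2$. Lemma~\ref{lem:exc}(ii) applies.

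Otherwise $\ell(\kappa)<\lceil N/2\rceil$, and by Lemma~\ref{lem:IH}(i) we may assume that $\kappa$ is exceptional. The partitions in (b) have type $(2t-2,1^t)$. So the conditions $z\ge1$, $j_1\ge2$ and $j_1-j_2\le2$ leave only $\kappa=(431)$ and $\kappa=(433)$. Then $z=1$, and $w$ is obtained by adding $2$ to one entry of $(2,1,1)$ or $(2,2,2)$. As $w_1-w_2\le1$, we get $w=(3,2,1)$. Thus $\lambda=(5431111)$, which appears in Lemma~\ref{lem:near}(iii).

\emph{Suppose that $u\le2j_1-2$.} Since $j_1-j_2\le2$, we have $J=(j+2,j)$ for some $j\ge1$. Thus $\kappa=(z+2,2^j,1,1)$.
\begin{itemize}
\item If $z=1$, then $w=(j+2,j+2)$, and $\lambda=(t+2,t+2,1^{2t-2})$ with $t=j+2$. Lemma~\ref{lem:exc}(ii) applies.
\item If $z=2$, then $(\delta,p)$ is $(2,2)$ or $(1,3)$. In the first case, parity and \eqref{eq:term} give $w=(j+4,j+2)$. In the second case $w_1-w_2\le1$, and the single subtraction was made from a largest entry, so $w=(j+2,j+2,0)$. These are the two partitions in Lemma~\ref{lem:near}(ii), with $t=j+3$.
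\item If $z\ge3$ is odd, then $N$ is odd. Removing the last box of $\kappa$ leaves $\big((521)+(z-3)\big)\sqcup(2^{j-1})$, which is generic. So $\kappa\in\Omega$.
\item If $z\ge4$ is even, then $\kappa=\big((6211)+(z-4)\big)\sqcup(2^{j-1})$. Lemma~\ref{lem:step} gives $(6211)\to(221)$, so $\kappa$ is generic and lies in $\Omega$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
Let $\lambda\vdash n$ be interior and not exceptional, and assume the result for smaller sizes. We may assume that $\ell:=\ell(\lambda)\ge2$, so that $\delta:=\delta_0\ge1$.

\smallskip
\noindent\textbf{Case (I): $n=2N$.}
By Lemma~\ref{lem:terminal} we may assume that $\lambda_1-\lambda_2\ge2\delta$. Put $\mu=I(\lambda)$ and $m=m_1=d(\lambda)$. Then $m=\lambda_1-1-2\delta\ge\mu_1$. Also $m\ge1$, since $m=\ell$ if $\mu$ is empty. The pair $(m,\{\mu',(\delta)\})$ is interior, so we may apply Lemma~\ref{lem:merge} with $L=m$. It gives some $\nu\in s_{\mu'}h_\delta$ such that $\ell(\nu)\le m$ and $\kappa:=(1^m)+\nu$ is interior. By Lemma~\ref{lem:step}, $\lambda\to\kappa$. So we are done unless $\kappa$ is exceptional, and in that case we choose a different $\nu$.

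Suppose first that the horizontal strip $\nu/\mu'$ has a box below the first row. Then it contains a removable box of $\nu$ below the first row. Moving such a box to the end of the first row gives another horizontal strip. Hence $\lambda\to\kappa^*$, where $\kappa^*$ is as in Lemma~\ref{lem:IH}(iii) and has the same first column as $\kappa$. We are done unless $\kappa=(332)$ and the strip lies in the third row. In that case $(m,\mu',\delta)=(3,(22),1)$.

Suppose next that the strip lies in the first row. Then $1\le\delta\le\kappa_1-\kappa_2$, and there are three possibilities.
\begin{itemize}
\item If $\kappa$ is in (b), then $(m,\mu',\delta)=(2t-1,(t,t),1)$. For $t\ge4$ we take $\nu=(t,t,1)$ instead, and use Lemma~\ref{lem:near}(ii).
\item If $\kappa=(53)$, then $(m,\mu',\delta)$ is $(2,(32),1)$ or $(2,(22),2)$. In the first case we take $\nu=(33)$, which gives $\lambda\to(44)$.
\item If $\kappa=(433)$, then $(m,\mu',\delta)=(3,(222),1)$.
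\end{itemize}
The triples that remain are $(3,(22),1)$, $(2,(22),2)$ and $(3,(222),1)$. They correspond to $\lambda=(6331111)$, $(733111)$ and $(6,4,4,1^6)$, all of which appear in Lemma~\ref{lem:near}(iii).

\smallskip
\noindent\textbf{Case (II): $n=2N+1$.}
By \eqref{eq:F}, it suffices to remove one box from $\lambda$ so as to obtain a member of $\Omega$. By \eqref{eq:oneodd} we may assume that $\lambda$ has more than one odd part. Let $\lambda^-$ be obtained by removing the last box of the last row.

If $\lambda_\ell=1$, then the run of $\lambda^-$ starts at $(m_0-1,\Gamma_0)$, which has the same slack as $(m_0,\Gamma_0)$. Either $m_0-1=1$, or the two pairs have the same successor. So $\lambda^-$ is interior.

If $\lambda_\ell\ge2$, then $d(\lambda)\le1$, and so $d(\lambda^-)\le2$. Since $\lambda$ is neither $(n-2,2)$ nor $(3,2^{N-1})$, the partition $\lambda^-$ is not a hook and has fewer than $N$ rows. So Lemma~\ref{lem:IH}(i) applies.

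In both cases we are done unless $\lambda^-$ is exceptional. The table lists all non-exceptional $\lambda$ with more than one odd part for which this happens, together with another way of removing a box.
\[ \begin{array}{l|l}
\lambda&\text{a box removed}\\ \hline
(3,3,2^k,1),\ k\ge1&(3,3,2^{k-1},1,1)\\
(t+2,t+1,1^{2t-2})&(t+1,t+1,1^{2t-2})\\
(t+2,t+2,1^{2t-1})&(t+2,t+1,1^{2t-1})\\
(331),\ (531),\ (551),\ (4331)&(321),\ (521),\ (541),\ (4321)\\
(3^4,2,1^3),\ (3^5,2),\ (3^6,1),\ (3^6,2,1)&(3^4,1^4),\ (3^4,2^2),\ (3^5,2,1),\ (3^6,1^2)
\end{array} \]
The entries on the right lie in $\Omega$. For the second and third rows this is Lemma~\ref{lem:near}(i), and for the fourth it follows from Pieri's rule. By Lemma~\ref{lem:3col}, the entries in the first and last rows correspond to $(k+1,2)$, $(44)$, $(422)$, $(432)$ and $(442)$, and \eqref{eq:oneodd} applies to each of these.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LO}]
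If $\lambda$ has no part equal to $1$, then $d(\lambda)\le1$. Also $\ell(\lambda)<\lceil n/2\rceil$, unless $\lambda=(2^{n/2})\in\Omega$. So $\lambda$ is interior by \eqref{eq:d1}, and the result follows from Lemma~\ref{lem:exc} and Proposition~\ref{prop:interior}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:families}

It remains to prove part (3) for families with more than one component. We begin with products of two factors.

\begin{lemma}\label{lem:two}
Let $\alpha$ and $\pi$ be non-empty partitions, where $\pi$ is a row or a column. Suppose that $s_\alpha s_\pi$ has an exceptional constituent $\kappa$ and has no constituent in $\Omega$. Then $(\alpha,\pi)$ is $((33),(2))$, or $((2^5),(1^6))$, or $((2^{M-1}),(1,1))$ with $M\ge4$ a power of $2$.
\end{lemma}

\begin{proof}
The skew diagram $\kappa/\alpha$ is a horizontal or vertical strip. We regard a single box as both a row and a column.

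\smallskip
\noindent\textbf{Case (I): $\pi$ is a column and $\alpha_1<\kappa_1$.}
Then the strip contains the last column of $\kappa$. Moving the lowest box of this column to the foot of the first column gives another constituent $\kappa^\circ$ of $s_\alpha s_\pi$.

If $\kappa$ is in (b) or (c), then $\kappa^\circ\in\Omega$ by Lemma~\ref{lem:near}(i). If $\kappa$ is in (a) and $b(M)=2$, then $\kappa^\circ\in\Omega$ by Lemma~\ref{lem:exc}(i). If $\kappa$ is one of
\[ (55),\quad(433),\quad(333),\quad(3^5,1^2),\quad(3^6),\quad(3^6,2),\quad(3^7), \]
then $\kappa^\circ$ is interior by \eqref{eq:d1} and is not exceptional, so again $\kappa^\circ\in\Omega$. If $\kappa=(53)$, then $\alpha$ is $(43)$ or $(42)$, and the product contains $(44)$ or $(521)$. None of these cases can occur.

In the remaining cases $\kappa$ has three columns, so $\alpha'=(p,x)$ with $\kappa_1'\ge p\ge\kappa_2'\ge x\ge\kappa_3'$. The constituents of $s_\alpha s_\pi$ are the partitions of $|\kappa|$ whose column lengths $(p^*,q^*,r^*)$ satisfy
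\[ p^*\ge p\ge q^*\ge x\ge r^*. \]
We test these using Lemma~\ref{lem:3col}.
\begin{itemize}
\item Let $\kappa=(3,3,2^{M-3})$ with $M\ge4$ a power of $2$. Then $p=M-1$. If $x\le M-2$, then the column lengths $(M,M-2,2)$ give a constituent in $\Omega$. So $x=M-1$, and $(\alpha,\pi)=((2^{M-1}),(1,1))$.
\item Let $\kappa$ be $(3^4,2,1^2)$ or $(3^5,1)$. Then $5\le p\le7$ and $4\le x\le5$. If $x=4$, then the column lengths $(8,4,4)$ give a constituent in $\Omega$. If $p\ge6$, then $(8,6,2)$ do. So $p=x=5$, and $(\alpha,\pi)=((2^5),(1^6))$.
\end{itemize}

\smallskip
\noindent\textbf{Case (II): all other cases.}
If the strip lies in the first row, then $\pi$ is a row of length at least $2$. Thus $\kappa_1-\kappa_2\ge2$, which forces $\kappa=(53)$ and $(\alpha,\pi)=((33),(2))$.

Otherwise the strip contains a removable box of $\kappa$ below the first row. Since $\pi$ is a row or $\alpha_1=\kappa_1$, moving any such box to the end of the first row gives another constituent of $s_\alpha s_\pi$. By Lemma~\ref{lem:IH}(iii), $\kappa$ is $(332)$ or $(431)$, and the strip meets the third row but not the second. So $\alpha$ is $(331)$, $(43)$ or $(33)$. In the first two cases the product contains $(3311)$ or $(44)$. Hence $\alpha=(33)$ and $\pi=(2)$.
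\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For partitions, this is Lemma~\ref{lem:exc}(iii) together with Proposition~\ref{prop:interior}.

Consider the families in (e). Each has $\delta_0\ge1$ and $m_1<0$, and so is interior. By Pieri's rule,
\begin{align*}
s_{(33)}h_2&=s_{(53)}+s_{(431)}+s_{(332)},\\
s_{(2^{M-1})}e_2&=s_{(3,3,2^{M-3})}+s_{(3,2^{M-2},1)}+s_{(2^{M-1},1,1)}.
\end{align*}
The constituents of $s_{(2^5)}e_6$ with at most eight rows have column lengths $(6,5,5)$, $(7,5,4)$ and $(8,5,3)$. Under Lemma~\ref{lem:3col} they correspond to $(332)$, $(431)$ and $(53)$. By Lemmas~\ref{lem:tall} and~\ref{lem:exc}, none of the constituents of these three products lies in $\Omega$. So $\sbc(\Gamma)=0$ for every $\Gamma$ in (e).

Conversely, let $\Gamma$ be an interior family with at least two components, and suppose that $\sbc(\Gamma)=0$. Apply Lemma~\ref{lem:merge} to $(m_0,\Gamma_0)$ with $L=m_0$, and restore the first column using \eqref{eq:addrow}. This gives an interior partition $\kappa\in s_\Gamma$, which must be exceptional by Proposition~\ref{prop:interior}. Let $\pi$ be a component of $\Gamma$ which is a row or a column, and let $\Delta$ consist of the other components. Then $\kappa\in s_\alpha s_\pi$ for some $\alpha\in s_\Delta$. So $(\alpha,\pi)$ is one of the pairs in Lemma~\ref{lem:two}. If $\Delta$ has one component, then $\Gamma=\{\alpha,\pi\}$ is exceptional.

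Suppose that $\Delta$ has more than one component. One of them is a row or a column, so $\alpha$ is obtained from a constituent of the product of the others by adding a horizontal or vertical strip. As $\alpha$ is a rectangle, this strip contains its only removable box. Move that box to the end of the first row if the strip is horizontal, and to the foot of the first column if it is vertical. This gives another partition $\alpha^*\in s_\Delta$. The table shows that $s_{\alpha^*}s_\pi$ always has a constituent in $\Omega$.
\[ \begin{array}{c|c|c|c}
\alpha&\pi&\alpha^*&\text{constituent}\\ \hline
(33)&(2)&(42)\text{ or }(321)&(422)\\
(2^5)&(1^6)&(3,2^3,1)\text{ or }(2^4,1,1)&(3^4,1^4)\\
(2^{M-1})&(1,1)&(3,2^{M-3},1)&(4,2^{M-2})\\
(2^{M-1})&(1,1)&(2^{M-2},1,1)&(2^M)
\end{array} \]
This contradicts $\sbc(\Gamma)=0$, and completes the proof.
\end{proof}

\begin{thebibliography}{GLLV22}

\bibitem[BR87]{BR} A.~Berele and A.~Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, \emph{Adv. Math.} \textbf{64} (1987), 118--175.

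\bibitem[Br93]{Br} M.~Brion, Stable properties of plethysm: on two conjectures of Foulkes, \emph{Manuscripta Math.} \textbf{80} (1993), 347--371.

\bibitem[BCV13]{BCV} W.~Bruns, A.~Conca and M.~Varbaro, Relations between the minors of a generic matrix, \emph{Adv. Math.} \textbf{244} (2013), 171--206.

\bibitem[CW12]{CW} S.-J.~Cheng and W.~Wang, \emph{Dualities and representations of Lie superalgebras}, Graduate Studies in Mathematics 144, American Mathematical Society, 2012.

\bibitem[G17]{G} E.~Giannelli, Characters of odd degree of symmetric groups, \emph{J. London Math. Soc.} \textbf{96} (2017), 1--14.

\bibitem[GL18]{GL1} E.~Giannelli and S.~Law, On permutation characters and Sylow $p$-subgroups of $\mathfrak S_n$, \emph{J. Algebra} \textbf{506} (2018), 409--428.

\bibitem[GL21]{GL2} E.~Giannelli and S.~Law, Sylow branching coefficients for symmetric groups, \emph{J. London Math. Soc.} \textbf{103} (2021), 697--728.

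\bibitem[GL25]{GL3} E.~Giannelli and S.~Law, Sylow branching trees for symmetric groups, \emph{Trans. Amer. Math. Soc.} \textbf{378} (2025), 7733--7776.

\bibitem[GLLV22]{GLLV} E.~Giannelli, S.~Law, J.~Long and C.~Vallejo, Sylow branching coefficients and a conjecture of Malle and Navarro, \emph{Bull. London Math. Soc.} \textbf{54} (2022), 552--567.

\bibitem[GuL25]{GuL} B.~Gustavsson and S.~Law, Minimal numbers of linear constituents in Sylow restrictions for symmetric groups, arXiv:2505.17904.

\bibitem[K88]{K} S.~Kumar, Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture, \emph{Invent. Math.} \textbf{93} (1988), 117--130.

\bibitem[L22]{L} S.~Law, Positivity of Sylow branching coefficients of symmetric groups, arXiv:2212.06650.

\bibitem[LO23]{LO} S.~Law and Y.~Okitani, On plethysms and Sylow branching coefficients, \emph{Algebr. Comb.} \textbf{6} (2023), 321--357.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

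\bibitem[MN12]{MN} G.~Malle and G.~Navarro, Characterizing normal Sylow $p$-subgroups by character degrees, \emph{J. Algebra} \textbf{370} (2012), 402--406.

\bibitem[Mat89]{Mat} O.~Mathieu, Construction d'un groupe de Kac--Moody et applications, \emph{Compositio Math.} \textbf{69} (1989), 37--60.

\bibitem[S85]{S} A.~N.~Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$, \emph{Math. USSR-Sb.} \textbf{51} (1985), 419--427.

\bibitem[V26]{V} L.~Vanzi, Part bounds for the Sylow permutation characters of $S_n$, arXiv:2607.02433.

\end{thebibliography}

\end{document}
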